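\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\per}{\opname{per}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\core}{\opname{core}}
\newcommand{\rad}{\opname{rad}}
\newcommand{\lten}{\otimes^{\mathsf{L}}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\sH}{\mathsf{H}}
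\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\begin{document}

\title[Singular equivalences with and without adjoints]{Singular equivalences with and without adjoints:\\[1ex] radical square zero algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Qin and Wang asked whether there is a singular equivalence of Morita type with level which is not of $2$-adjoint type. We show that there is. Already $k[x,y]/(x,y)^2$ is singularly equivalent of Morita type with level $1$ to a six-dimensional algebra, although no singular equivalence between the two algebras comes from an adjoint pair of functors on the bounded derived categories. More generally, for non-selfinjective radical square zero algebras with strongly connected quivers, we determine exactly when such an adjoint pair exists. The answer is a finite combinatorial condition. On the other hand, any two singularly equivalent algebras of this kind are linked by a chain of singular equivalences of $2$-adjoint type.

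\noindent{\bf Keywords}: singularity category, singular equivalence of Morita type with level, adjoint pair, Koszul duality, strong shift equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Two finite-dimensional algebras are \emph{singularly equivalent} if their singularity categories, in the sense of Buchweitz \cite{Buchweitz} and Orlov \cite{Orlov}, are triangle equivalent. To transport homological information along such an equivalence, one usually needs it to be given by bimodules. There are two common ways of asking for this. Wang's singular equivalences of \emph{Morita type with level} \cite{Wang}, see also \cite{ZhouZimmermann}, are given by two bimodules which are inverse to each other up to syzygy. Singular equivalences of \emph{adjoint type} are induced by an adjoint pair of functors between derived categories. The latter have been used, for example, to transfer the Auslander--Reiten condition from one algebra to another \cite{CHQW}.

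For stable equivalences of Morita type, Dugas \& Mart\'inez-Villa \cite{DMV} showed that adjointness comes for free under mild assumptions. Han, Qin \& Wang \cite{HQW} recently compared the two notions for singular equivalences. Using an inseparable field extension, they found a singular equivalence of $2$-adjoint type which is not of Morita type with level, and they left the other direction open.

\begin{question}[\cite{HQW}]\label{q:HQW}
Does there exist a singular equivalence of Morita type with level which is not of $2$-adjoint type?
\end{question}

In this article, we answer Question \ref{q:HQW} affirmatively, over every field. The answer follows from a complete solution of the existence problem for singular equivalences of adjoint type in a natural class of algebras.

\subsection{Setup}\label{ss:setup}
Let $k$ be a field. For a finite-dimensional $k$-algebra $A$, let $\cd^b(A)$ be the bounded derived category of finite-dimensional left $A$-modules, let $\per(A)$ be the subcategory of perfect complexes and let $\cd_{sg}(A)=\cd^b(A)/\per(A)$. All functors are $k$-linear. A complex of bimodules is \emph{biperfect} if it is perfect on each side.

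\begin{definition}\label{d:adjoint}
An \emph{adjoint singular equivalence from $A$ to $B$} is a pair of triangle functors
\[
F\colon\cd^b(A)\rightleftarrows\cd^b(B)\colon G
\]
such that $F$ is left adjoint to $G$, both functors preserve perfect complexes, and $F$ induces an equivalence $\cd_{sg}(A)\to\cd_{sg}(B)$. It is \emph{standard} if $F=X\lten_A?$ and $G=\RHom_B(X,?)$ for a complex of bimodules $X$ such that $X$ and $\RHom_B(X,B)$ are biperfect.
\end{definition}

The singular equivalences of $2$-adjoint type of \cite{HQW} are those coming from standard pairs. Our non-existence results apply to all pairs, standard or not.

\begin{definition}[\cite{Wang}]
Bimodules ${}_AM_B$ and ${}_BN_A$ define a \emph{singular equivalence of Morita type with level $l$} if they are finitely generated projective on each side, and $M\otimes_BN\cong\Omega^l_{A^e}(A)$ and $N\otimes_AM\cong\Omega^l_{B^e}(B)$ in the stable categories of bimodules.
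\end{definition}

For a finite quiver $Q$, let $A_Q$ be the quotient of the path algebra $kQ$ by all paths of length two. We call $Q$ \emph{irreducible} if it is strongly connected and has more arrows than vertices. Among the strongly connected quivers this excludes only the point and the oriented cycles, for which $A_Q$ is selfinjective.

Let $Q$ be irreducible and let $E$ be a non-empty set of vertices. The \emph{first return quiver} $Q_E$ has vertex set $E$. Its arrows are the non-trivial paths of $Q$ which start and end in $E$ and do not visit $E$ in between. Each of them keeps its length as a path of $Q$. The quiver $Q_E$ is finite if and only if $E$ meets every oriented cycle of $Q$. In this case we call $E$ a \emph{section}. An \emph{isometry} between first return quivers is an isomorphism of quivers which preserves the length of every closed path.

\begin{definition}
An arrow $a\colon i\to j$ is a \emph{bottleneck} if it is the only arrow starting in $i$ and also the only arrow ending in $j$. Let $C(Q)$ be the set of vertices in which no bottleneck ends. The \emph{core} of $Q$ is $\core(Q)=Q_{C(Q)}$.
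\end{definition}

An oriented cycle avoiding $C(Q)$ would consist of bottlenecks and hence would be all of $Q$. Therefore $C(Q)$ is a section.

\subsection{Main results}

\begin{theorem}\label{t:main}
Let $Q$ and $Q'$ be irreducible quivers. The following conditions are equivalent.
\begin{itemize}
\item[(i)] There is an adjoint singular equivalence from $A_Q$ to $A_{Q'}$.
\item[(ii)] There is a standard adjoint singular equivalence from $A_Q$ to $A_{Q'}$.
\item[(iii)] There is a section $E$ of $Q$ such that $Q_E$ is isometric to $\core(Q')$.
\end{itemize}
If $Q'$ has no bottlenecks, then these conditions force $Q\cong Q'$, and every pair as in {\rm(i)} consists of mutually quasi-inverse equivalences of derived categories.
\end{theorem}

Singular equivalences of Morita type with level are far more plentiful. Recall that \emph{strong shift equivalence} \cite{Williams} is the equivalence relation on square matrices over $\Z_{\geq0}$ generated by $UW\sim WU$, where $U$ and $W$ are rectangular matrices over $\Z_{\geq0}$.

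\begin{theorem}\label{t:chain}
Let $Q$ and $Q'$ be finite quivers without sinks and sources. The following conditions are equivalent.
\begin{itemize}
\item[(a)] The adjacency matrices of $Q$ and $Q'$ are strong shift equivalent.
\item[(b)] $A_Q$ and $A_{Q'}$ are singularly equivalent of Morita type with level.
\item[(c)] $A_Q$ and $A_{Q'}$ are linked by a chain of standard adjoint singular equivalences between finite-dimensional algebras, each pointing in either direction.
\item[(d)] $A_Q$ and $A_{Q'}$ are singularly equivalent.
\end{itemize}
\end{theorem}

The equivalence of (a) and (d) is known: it combines results of Chen \& Yang \cite{ChenYang} and Bilich \& Dor-On \cite{BD}. The main new point in Theorem \ref{t:chain} is (a) $\Rightarrow$ (c). The next corollary answers Question \ref{q:HQW}. Its proof does not use \cite{ChenYang,BD}.

\begin{corollary}\label{c:answer}
For every irreducible quiver $Q$ there are irreducible quivers $Q=Q(0),Q(1),Q(2),\ldots$ with the following properties. Any two of the algebras $A_{Q(r)}$ are singularly equivalent of Morita type with level. For $r\neq s$, there is no adjoint singular equivalence from $A_{Q(r)}$ to $A_{Q(s)}$.
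\end{corollary}

\begin{example}
Let $Q$ and $Q'$ have the adjacency matrices
\[
(2)=\begin{pmatrix}1&1\end{pmatrix}\begin{pmatrix}1\\1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&1\\1&1\end{pmatrix}=\begin{pmatrix}1\\1\end{pmatrix}\begin{pmatrix}1&1\end{pmatrix}.
\]
Then $A_Q=k[x,y]/(x,y)^2$ and $\dim_kA_{Q'}=6$. These algebras are singularly equivalent of Morita type with level $1$ by Proposition \ref{p:level}. Neither quiver has a bottleneck. By Theorem \ref{t:main}, there is no adjoint singular equivalence between the two algebras in either direction.
\end{example}

\begin{example}
Condition (iii) is not symmetric. Let $Q$ be the quiver $1\rightleftarrows0\rightleftarrows2$, and let $Q'$ have one arrow $0\to1$ and two arrows $1\to0$. Both $Q_{\{0\}}$ and $\core(Q')$ consist of two loops of length $2$. So there is an adjoint singular equivalence from $A_Q$ to $A_{Q'}$. There is none from $A_{Q'}$ to $A_Q$, because $Q$ has no bottlenecks.
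\end{example}

\subsection{Idea of the proof}
The Yoneda algebra of $A_Q$ is the graded path algebra $kQ$. In an adjoint singular equivalence, the counit has perfect cone, so $G$ changes graded morphism spaces only by finite-dimensional amounts. We apply this to the simple $A_{Q'}$-modules. Since $kQ$ is hereditary and $kQ'$ is prime, we obtain an embedding \emph{of finite codimension} of $kQ'$ into the graded endomorphism algebra of a sum of shifted simple $A_Q$-modules (Proposition \ref{p:embedding}). Such an embedding can fail to be surjective only if it makes a bottleneck invertible (Proposition \ref{p:overring}). This leads to condition (iii).

Conversely, a section cuts out a subcategory of $\cd^b(A_Q)$ which depends only on the first return quiver. The projection onto this subcategory given by the left adjoint of the inclusion always preserves perfect complexes. For the section $C(Q)$, so does the projection given by the right adjoint.

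\subsection{Contents}
Section \ref{s:derived} collects what we need about $\cd^b(A_Q)$. Section \ref{s:overrings} treats extensions of path algebras of finite codimension. Theorem \ref{t:main} is proved in Section \ref{s:adjoint}, and Theorem \ref{t:chain} and Corollary \ref{c:answer} are proved in Section \ref{s:level}. Section \ref{s:related} discusses related work.

\section{Derived categories of radical square zero algebras}\label{s:derived}

\subsection{Notations}
We write $D=\Hom_k(?,k)$ and
\[
\Hom^*(X,Y)=\bigoplus_{n\in\Z}\Hom(X,Y[n]),\qquad\End^*(X)=\Hom^*(X,X).
\]
The smallest thick subcategory containing $X$ is denoted by $\thick(X)$. Paths are composed like maps, so $e_jkQe_i$ is spanned by the paths from $i$ to $j$. For a set $E$ of vertices we put $e_E=\sum_{i\in E}e_i$. Then $e_EkQe_E=kQ_E$ as algebras graded by length.

Throughout this section, $Q$ is irreducible and $A=A_Q$. Let $S_i$, $P_i$ and $I_i$ be the simple, indecomposable projective and indecomposable injective module at $i$, and let $S=\bigoplus_iS_i$. We have $\rad P_i=\bigoplus_{a\colon i\to j}S_j$, so no simple module has finite projective dimension. Each arrow $a\colon i\to j$ defines a two-dimensional module and hence a class in $\Ext^1_A(S_i,S_j)$. It is well known that this gives an isomorphism of graded algebras
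\[
R:=kQ\cong\End^*(S).
\]

\begin{lemma}\label{l:perfect}
Let $i$ be a vertex. An object $X\in\cd^b(A)$ is perfect if and only if $\Hom^*(X,S_i)$ is finite-dimensional.
\end{lemma}
\begin{proof}
Let $P^\bullet$ be a minimal projective resolution of $X$. The dimension of $\Hom(X,S_i[n])$ is the multiplicity of $P_i$ in $P^{-n}$. The differentials vanish on the radicals, so $P^{-n-1}$ maps onto $\rad P^{-n}$ for $n\gg0$. For such $n$, if $P_j$ occurs in $P^{-n}$ and there is an arrow $j\to l$, then $P_l$ occurs in $P^{-n-1}$. There are arbitrarily long paths from any vertex to $i$. Hence, if $P^\bullet$ is unbounded, then $P_i$ occurs in infinitely many terms. The other implication is clear.
\end{proof}

\subsection{Modules over the Yoneda algebra}
The graded algebra $R$ is hereditary. In particular, finitely presented graded right $R$-modules are closed under kernels, cokernels and extensions. For two such modules, $\Hom_R$ and $\Ext^1_R$ denote the sums over all degrees. Consider the functor $\sH=\Hom^*(S,?)$ from $\cd^b(A)$ to graded right $R$-modules. Since the simple modules generate $\cd^b(A)$, every $\sH X$ is finitely presented and $\sH$ reflects isomorphisms. A morphism annihilated by $\sH$ is called a \emph{ghost}.

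Let $\cs$ be the category of finite direct sums of objects $S_i[n]$. The modules $\sH T$ with $T\in\cs$ are the finitely generated graded projective modules, and
\begin{align}\label{e:yoneda}
\Hom^*(T,X)\cong\Hom_R(\sH T,\sH X)\qquad\text{for }T\in\cs,\ X\in\cd^b(A).
\end{align}

\begin{lemma}\label{l:uct}
For $X,Y\in\cd^b(A)$ there is an exact sequence of vector spaces
\[
0\to\Ext^1_R(\sH X,\sH Y)\to\Hom^*(X,Y)\xrightarrow{\ \sH\ }\Hom_R(\sH X,\sH Y)\to0.
\]
The composite of two ghosts is zero.
\end{lemma}
\begin{proof}
Choose $T_0\to X$ with $T_0\in\cs$ and $\sH T_0\to\sH X$ surjective, and complete it to a triangle $T_1\to T_0\to X\to T_1[1]$. Then $\sH T_1$ is a finitely generated submodule of $\sH T_0$, so it is projective. By \eqref{e:yoneda} and since $\sH$ reflects isomorphisms, $T_1$ belongs to $\cs$. Applying $\Hom^*(?,Y)$ to the triangle gives the exact sequence. A ghost starting in $X$ vanishes on $T_0$, so it factors through $T_1[1]$. By \eqref{e:yoneda}, its composite with a second ghost is zero.
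\end{proof}

The second part of the next lemma is a graded form of Lewin's Schreier technique \cite{Lewin}.

\begin{lemma}\label{l:decomposition}
Every $X\in\cd^b(A)$ decomposes as $X=T\oplus Z$ with $T\in\cs$ and $\Hom_R(\sH Z,R)=0$. For such $Z$ and any finitely presented graded module $N$, all homomorphisms $\sH Z\to N$ of sufficiently large degree vanish.
\end{lemma}
\begin{proof}
The category $\cd^b(A)$ is Krull--Schmidt, so we may write $X=T\oplus Z$, where $T\in\cs$ and $Z$ has no non-zero summand in $\cs$. A non-zero homogeneous map $\sH Z\to R$ has projective image. It therefore yields a direct summand $\sH T'$ of $\sH Z$ with $0\neq T'\in\cs$. By Lemma \ref{l:uct}, inclusion and projection lift to morphisms $T'\to Z\to T'$, and their composite is invertible. This contradicts the choice of $Z$.

Write $N=L_0/L_1$, where $L_1\subseteq L_0$ are finitely generated graded projective modules generated in degrees at most $m$. Multiplication gives isomorphisms $(L_r)_m\otimes_{R_0}R\cong(L_r)_{\geq m}$ for $r=0,1$. Hence $N_{\geq m}\cong N_m\otimes_{R_0}R$ is projective. As $\sH Z$ is bounded below, a homomorphism $\sH Z\to N$ of large degree has image in $N_{\geq m}$. So it vanishes.
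\end{proof}

\begin{proposition}\label{p:no-small-objects}
Assume that $Q$ has no bottlenecks, and let $Z\in\cd^b(A)$. If $\Hom^*(S,Z)$ and $\Hom^*(Z,S)$ are finite-dimensional, then $Z=0$.
\end{proposition}
\begin{proof}
Otherwise the finite-dimensional module $\sH Z$ has a simple graded submodule. Up to a shift, this submodule is $\sH I_j$ for some vertex $j$. By Lemma \ref{l:uct}, $\Ext^1_R(\sH Z,R)$ is finite-dimensional. Since $R$ is hereditary, this space surjects onto $\Ext^1_R(\sH I_j,R)$. Moreover, $\Hom_R(\sH I_j,R)=0$, as $R$ has no non-zero finite-dimensional right ideals. Using Lemma \ref{l:uct} again, we see that $\Hom^*(I_j,S)$ is finite-dimensional. Thus $I_j$ has finite projective dimension. Its syzygy is semisimple and must therefore be zero. So $I_j\cong P_i$ for some $i$. This module has simple top $S_i$ and simple socle $S_j$, which means that there is a bottleneck $i\to j$.
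\end{proof}

\subsection{Formality}
A graded algebra is viewed as a dg algebra with zero differential.

\begin{lemma}\label{l:formal}
Let $C$ be a finite-dimensional algebra and let $\Delta$ be a finite quiver with $\Z$-graded arrows. Let $T=\bigoplus_{i\in\Delta_0}T_i\in\cd^b(C)$, and assume that there is an isomorphism of graded algebras $k\Delta\cong\End^*(T)$ taking $e_i$ to the projection onto $T_i$. Then $T$ has a projective resolution $P$ with a dg action of $k\Delta$ such that
\[
?\lten_{k\Delta}P\colon\per(k\Delta)\longrightarrow\thick(T)
\]
is a triangle equivalence with quasi-inverse $\RHom_C(P,?)$. Here $\per(k\Delta)$ is the category of perfect right dg modules.
\end{lemma}
\begin{proof}
Let $P$ be the direct sum of projective resolutions $P(i)$ of the $T_i$. For each arrow $i\to j$, choose a cocycle from $P(i)$ to $P(j)$ representing it. This defines a quasi-isomorphism from $k\Delta$ to the dg endomorphism algebra of $P$. The assertion now follows by d\'evissage, see \cite[Section 4]{Keller}.
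\end{proof}

\subsection{Subcategories associated with sections}
Let $E$ be a section of $Q$ and put $\varepsilon=1-e_E\in A$. The subcategory
\[
\cd_E(A)=\thick(S_i\mid i\in E)\subseteq\cd^b(A)
\]
consists of the complexes $X$ such that $\varepsilon X$ is acyclic. We use the recollement defined by the idempotent $\varepsilon$, see for example \cite[Proposition 2.10 and Corollary 2.12]{KY}.

\begin{lemma}\label{l:section}
\begin{itemize}
\item[(a)] The inclusion $\cd_E(A)\subseteq\cd^b(A)$ has a left adjoint $\lambda$, and each unit $X\to\lambda X$ has perfect cone. The unit $A\to\lambda A$ is represented by a morphism $A\to\bar A$ of complexes of bimodules.
\item[(b)] The inclusion has a right adjoint $\rho$. If $E=C(Q)$, then each counit $\rho X\to X$ has perfect cone.
\item[(c)] An object $X\in\cd_E(A)$ is perfect if and only if $\Hom^*(X,Y)$ is finite-dimensional for all $Y\in\cd_E(A)$.
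\end{itemize}
\end{lemma}
\begin{proof}
In the unbounded derived category, the recollement provides triangles
\begin{gather*}
A\varepsilon\lten_{\varepsilon A\varepsilon}\varepsilon X\longrightarrow X\longrightarrow\lambda X\longrightarrow,\\
\rho X\longrightarrow X\longrightarrow\RHom_{\varepsilon A\varepsilon}(\varepsilon A,\varepsilon X)\longrightarrow,
\end{gather*}
which define the two adjoints of the inclusion of the complexes annihilated by $\varepsilon$. We take for $\bar A$ the cone of $A\varepsilon\lten_{\varepsilon A\varepsilon}\varepsilon A\to A$.

The algebra $\varepsilon A\varepsilon$ is the radical square zero algebra of the full subquiver on the vertices outside $E$. This subquiver is acyclic, so $\varepsilon A\varepsilon$ has finite global dimension. Let $X\in\cd^b(A)$. Then the first term of the first triangle lies in $\thick(P_j\mid j\notin E)$, and the last term of the second triangle lies in $\thick(I_j\mid j\notin E)$. In particular, $\lambda X$ and $\rho X$ lie in $\cd_E(A)$. If $i\to j$ is a bottleneck, then $I_j\cong P_i$. This proves (a) and (b). Part (c) follows from Lemma \ref{l:perfect}.
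\end{proof}

\section{Extensions of path algebras of finite codimension}\label{s:overrings}

In this section, $\Delta$ is an irreducible quiver whose arrows have positive integer lengths, and $k\Delta$ is graded by length. Let $\Lambda$ be a $\Z$-graded algebra which contains $k\Delta$ as a unital graded subalgebra and satisfies the following conditions.
\begin{itemize}
\item[(E1)] $\Lambda/k\Delta$ is finite-dimensional.
\item[(E2)] $x\Lambda$ is infinite-dimensional for every non-zero homogeneous $x\in\Lambda$.
\end{itemize}

\begin{proposition}\label{p:overring}
If $\Lambda\neq k\Delta$, then there are a bottleneck $a\colon i\to j$ of $\Delta$ and a homogeneous element $h\in e_i\Lambda e_j$ such that $ah=e_j$ and $ha=e_i$.
\end{proposition}
\begin{proof}
By (E1), there is a homogeneous element $h\in\Lambda\setminus k\Delta$ of maximal degree. We may assume that $h\in e_i\Lambda e_j$ for some vertices $i$ and $j$. Let $a$ be any arrow starting in $i$ and let $b$ be any arrow ending in $j$. Such arrows exist, since $\Delta$ is irreducible. By maximality, $ah$ and $hb$ lie in $k\Delta$. So the identity
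\begin{align}\label{e:assoc}
(ah)b=a(hb)
\end{align}
takes place in $k\Delta$.

Suppose that for some $a$ the element $ah$ is a linear combination, possibly zero, of non-trivial paths. By \eqref{e:assoc}, each of these paths has $a$ as its last arrow. Hence $ah=ar$, where $r\in e_ik\Delta e_j$ is homogeneous of the same degree as $h$. Cancelling $a$ in \eqref{e:assoc} gives $(h-r)b=0$ for all $b$. Therefore $(h-r)k\Delta$ has dimension at most one, and $(h-r)\Lambda$ is finite-dimensional by (E1). Now (E2) gives $h=r$, a contradiction.

Since $ah$ is homogeneous, it follows that $ah=c_ae_j$ with $c_a\in k^\times$, for every $a$. Then \eqref{e:assoc} reads $c_ab=a(hb)$. This forces $b=a$ and $hb=c_ae_i$. As $a$ and $b$ were arbitrary, $a$ is a bottleneck. It remains to replace $h$ by $c_a^{-1}h$.
\end{proof}

\begin{corollary}\label{c:core}
For $C=C(\Delta)$ we have $e_C\Lambda e_C=e_Ck\Delta e_C$.
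\end{corollary}
\begin{proof}
We use induction on the number of vertices. We may assume that $\Lambda\neq k\Delta$. Let $a\colon i\to j$ and $h$ be as in Proposition \ref{p:overring}. Then $i\neq j$, because $\Delta$ is not a single loop. Put $e=1-e_j$ and let $\Delta'$ be the first return quiver to the vertices other than $j$, so that $ek\Delta e=k\Delta'$.

The quiver $\Delta'$ is obtained by contracting $a$: we delete $a$ and replace each arrow $c$ starting in $j$ by $ca$. It is again irreducible. Each of its vertices has as many incoming arrows as in $\Delta$. The same holds for outgoing arrows, except that $i$ takes over those of $j$. So the bottlenecks of $\Delta'$ correspond to the bottlenecks of $\Delta$ other than $a$, with the same targets. Hence $C(\Delta')=C$.

The extension $k\Delta'\subseteq e\Lambda e$ satisfies (E1). It also satisfies (E2): since $e_j=ae_ih$, we have $x\Lambda\subseteq xe\Lambda e+xe\Lambda eh$ for all $x\in e\Lambda e$. The induction hypothesis finishes the proof.
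\end{proof}

\section{Adjoint singular equivalences}\label{s:adjoint}

In this section we prove Theorem \ref{t:main}. Let $Q$ and $Q'$ be irreducible, $A=A_Q$ and $B=A_{Q'}$. We keep the notation of Section \ref{s:derived} for $A$, and write $S'=\bigoplus_jS'_j$ and $R'=kQ'=\End^*(S')$ for the corresponding objects over $B$. The implication (ii) $\Rightarrow$ (i) is trivial.

\subsection{From adjoint pairs to sections}\label{ss:necessity}
Let $(F,G)$ be an adjoint singular equivalence from $A$ to $B$.

\begin{lemma}\label{l:eventual}
The homomorphism of graded algebras $G\colon R'\to\End^*(GS')$ has finite-dimensional kernel and cokernel.
\end{lemma}
\begin{proof}
The adjunction descends to the singularity categories, where $F$ becomes an equivalence. So the counit $FGS'\to S'$ is invertible in $\cd_{sg}(B)$, that is, its cone $W$ is perfect. Under the adjunction isomorphism $\End^*(GS')\cong\Hom^*(FGS',S')$, the map in question is composition with the counit. Its kernel and cokernel are therefore subquotients of the finite-dimensional space $\Hom^*(W,S')$.
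\end{proof}

Write $GS'=T\oplus Z$ as in Lemma \ref{l:decomposition} and put $\Lambda=\End^*(T)$. Let
\[
\pi\colon\End^*(GS')\longrightarrow\Lambda
\]
be the map which takes the component from $T$ to $T$. Every graded morphism from $Z$ to $T$ is a ghost. By \eqref{e:yoneda}, all composites of graded morphisms $T\to Z\to T$ vanish. Hence $\pi$ is a surjective homomorphism of graded algebras.

\begin{proposition}\label{p:embedding}
The homomorphism $\pi G\colon R'\to\Lambda$ is injective, and the resulting extension $kQ'\subseteq\Lambda$ satisfies {\rm(E1)} and {\rm(E2)}.
\end{proposition}
\begin{proof}
By Lemmas \ref{l:decomposition} and \ref{l:eventual}, there is $m>0$ such that $G$ is injective on $R'_{\geq m}$ and all homomorphisms $\sH Z\to\sH GS'$ of degree at least $m$ vanish. Let $f\in\ker\pi$ be homogeneous of degree at least $m$. Then $\sH f$ has image in $\sH Z$ and vanishes on $\sH Z$. So a product of two such elements is a ghost. By Lemma \ref{l:uct}, a product of four such elements is zero.

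Let $\mathfrak a$ be the kernel of $\pi G$. We have shown that $G$ annihilates the ideal $(\mathfrak aR'_{\geq m})^4\subseteq R'_{\geq m}$, which is therefore zero. The path algebra of a strongly connected quiver is prime, and $R'_{\geq m}\neq0$. Hence $\mathfrak a=0$.

Condition (E1) follows from Lemma \ref{l:eventual}, since $\pi$ is surjective. For (E2), note that a non-zero homogeneous $x\in\Lambda$ is non-zero on some summand $S_i[n]$ of $T$. Its components on this summand lie in $kQe_i$. Composing $x$ with the powers of an oriented cycle of $Q$ at $i$, we obtain non-zero elements of $x\Lambda$ of arbitrarily large degree.
\end{proof}

\begin{proof}[Proof of {\rm(i)} $\Rightarrow$ {\rm(iii)}]
Let $C=C(Q')$. By Proposition \ref{p:embedding} and Corollary \ref{c:core},
\[
k\core(Q')=e_C\Lambda e_C=\End^*\Bigl(\bigoplus_{c\in C}T_c\Bigr),
\]
where $T_c$ is the summand of $T$ cut out by the idempotent $e_c\in\Lambda_0$. Since $\End(T_c)=k$, we have $T_c\cong S_{v(c)}[n_c]$ for a vertex $v(c)$ of $Q$ and an integer $n_c$. Distinct vertices of a quiver are not connected by invertible elements of its path algebra. Hence $v$ is injective. Put $E=v(C)$.

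We obtain an isomorphism $k\core(Q')\cong kQ_E$ which takes $e_c$ to $e_{v(c)}$. It preserves degrees if a path of length $\ell$ from $v(c)$ to $v(d)$ is given the degree $\ell+n_c-n_d$. On both sides, the ideal $J$ spanned by the non-trivial paths is the sum of the components between distinct vertices and the components of positive degree at each vertex. So the isomorphism preserves $J$. The arrows form a homogeneous basis of $J/J^2$. Thus the two quivers have equally many arrows of each degree between corresponding vertices. In particular, $Q_E$ is finite and $E$ is a section. The terms $n_c-n_d$ cancel along closed paths, so $Q_E$ is isometric to $\core(Q')$.
\end{proof}

\subsection{Quivers without bottlenecks}
We prove the last assertion of Theorem \ref{t:main}. Keep the notation of Subsection \ref{ss:necessity} and assume that $Q'$ has no bottlenecks. Then $\core(Q')=Q'$, and $\pi G\colon R'\to\Lambda$ is bijective. The length of each closed path of $Q_E$ equals the number of its arrows. Every arrow of $Q_E$ lies on a closed path, so all of them have length one. Since $Q$ is strongly connected, this forces $E=Q_0$. Hence $Q\cong Q'$, and every simple $A$-module occurs in $T$ up to shift.

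The kernel of $\pi$ is a complement of $G(R')$ in $\End^*(GS')$, so it is finite-dimensional by Lemma \ref{l:eventual}. It contains $\Hom^*(T,Z)$ and $\Hom^*(Z,T)$. Proposition \ref{p:no-small-objects} gives $Z=0$. Therefore $G\colon\End^*(S')\to\End^*(GS')$ is bijective, and $G$ is fully faithful by d\'evissage. Its essential image is a triangulated subcategory containing the objects $GS'_c\cong S_{v(c)}[n_c]$, and hence all simple modules. So $G$ is an equivalence, and its left adjoint $F$ is a quasi-inverse. \qed

\subsection{From sections to adjoint pairs}
\begin{proof}[Proof of {\rm(iii)} $\Rightarrow$ {\rm(ii)}]
Put $C=C(Q')$ and $\Gamma=k\core(Q')$. We identify the quivers $Q_E$ and $\core(Q')$ by an isometry. The difference of the two length functions vanishes on closed paths. Since the quiver is strongly connected, there are integers $n_i$ such that this difference equals $n_i-n_j$ on each arrow $i\to j$. Consequently,
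\[
\End^*\Bigl(\bigoplus_{i\in E}S_i[n_i]\Bigr)\cong\Gamma\cong\End^*\Bigl(\bigoplus_{c\in C}S'_c\Bigr).
\]
Let $P$ and $P'$ be the resolutions of these two objects given by Lemma \ref{l:formal}. We obtain a triangle equivalence
\[
\Phi=\RHom_A(P,?)\lten_\Gamma P'\colon\cd_E(A)\longrightarrow\cd_C(B).
\]
By Lemma \ref{l:section}(c), both $\Phi$ and $\Phi^{-1}$ preserve perfect complexes. Let $\lambda\colon\cd^b(A)\to\cd_E(A)$ and $\rho\colon\cd^b(B)\to\cd_C(B)$ be as in that lemma, and put
\[
F=\Phi\lambda\colon\cd^b(A)\to\cd^b(B),\qquad G=\Phi^{-1}\rho\colon\cd^b(B)\to\cd^b(A).
\]
Then $F$ is left adjoint to $G$. The unit is isomorphic to $\mathrm{id}\to\lambda$ and the counit to $\rho\to\mathrm{id}$. Both have perfect cones by Lemma \ref{l:section}(a) and (b). It follows that $F$ and $G$ preserve perfect complexes and induce mutually quasi-inverse equivalences of singularity categories.

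It remains to show that this pair is isomorphic to a standard one. Consider
\[
X=\RHom_A(P,\bar A)\lten_\Gamma P'.
\]
The right action of $A$ on $\bar A$ makes $X$ a complex of $B$-$A$-bimodules. As a complex of $B$-modules it is $F(A)$, so it is perfect. For $Y\in\cd^b(B)$ we have $\RHom_B(P',Y)\cong\RHom_B(P',\rho Y)\cong\RHom_A(P,GY)$ as dg $\Gamma$-modules. This gives natural isomorphisms in the derived category of $A$
\begin{align*}
\RHom_B(X,Y)&\cong\RHom_\Gamma\bigl(\RHom_A(P,\bar A),\RHom_A(P,GY)\bigr)\\
&\xleftarrow{\ \sim\ }\RHom_A(\bar A,GY)\xrightarrow{\ \sim\ }GY.
\end{align*}
Here the first arrow is invertible because $\bar A$ and $GY$ lie in $\cd_E(A)$, on which $\RHom_A(P,?)$ is fully faithful. The second arrow is invertible because $\bar A=\lambda A$.

In particular, $\RHom_B(X,B)\cong G(B)$ is perfect over $A$. It is perfect over $B^{op}$, being the dual of a perfect complex. Finally, $DX\cong G(DB)$, so $\Hom^*(S,DX)\cong\Hom^*(FS,DB)$ is finite-dimensional. Hence $DX$ has finite injective dimension and $X$ is perfect over $A^{op}$. Thus $X\lten_A?$ preserves bounded derived categories. It is left adjoint to $G$, so it is isomorphic to $F$.
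\end{proof}

\section{Adjoint type vs.\ Morita type with level}\label{s:level}

Call two finite quivers $Q$ and $Q'$ \emph{elementarily equivalent} if there is a finite bipartite quiver $\Theta$ with vertex set $Q_0\sqcup Q'_0$ such that the arrows of $Q$, respectively $Q'$, are the paths of length two in $\Theta$ which start in $Q_0$, respectively $Q'_0$. This says precisely that the adjacency matrices have the form $UW$ and $WU$. In the next two subsections we fix such quivers, which need not be irreducible, and put $A=A_Q$ and $B=A_{Q'}$. Let $K=k^{Q_0}$ and $K'=k^{Q'_0}$.

\subsection{Equivalences with level}
The following construction is a bimodule version of known equivalences, see Smith \cite{Smith} and Chen \cite{Chen}.

\begin{proposition}\label{p:level}
The algebras $A$ and $B$ are singularly equivalent of Morita type with level $1$.
\end{proposition}
\begin{proof}
The arrows of $\Theta$ span a $K$-$K'$-bimodule $U$ and a $K'$-$K$-bimodule $W$. We write tensor products over $K$ and $K'$ by juxtaposition. Then $A=K\oplus UW$ and $B=K'\oplus WU$. Consider the bimodules
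\[
{}_AM_B=U\oplus UWU,\qquad{}_BN_A=W\oplus WUW,
\]
with the actions given by concatenation, where longer products are zero. We have $M\cong A\otimes_KU$ as a left module and $M\cong U\otimes_{K'}B$ as a right module. So $M$ is projective on each side, and the same holds for $N$. With $V=UW$, we get $M\otimes_BN\cong V\oplus VV$, again with concatenation on both sides.

The bimodule $\Omega_{A^e}(A)$ is the kernel of the multiplication $A\otimes_KA\to A$. It is the direct sum of $VV$ and the space of all $dv=v\otimes1-1\otimes v$ with $v\in V$. We have $dv\cdot v'=v\otimes v'$ and $v'\cdot dv=-v'\otimes v$. Let $\sigma$ denote the automorphisms of $A$ and $B$ which multiply all arrows by $-1$. The formulas show that $\Omega_{A^e}(A)\cong{}_\sigma M\otimes_BN$, and in the same way $\Omega_{B^e}(B)\cong{}_\sigma N\otimes_AM$. Changing the sign on $WUW$ gives ${}_\sigma N\cong N_\sigma$. So $\Omega_{B^e}(B)\cong N\otimes_A{}_\sigma M$, and $({}_\sigma M,N)$ is the required pair.
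\end{proof}

\subsection{A roof of adjoint singular equivalences}
For $j\in Q'_0$ we define an $A$-module $L_j$. It has a basis vector $x_u$ at the vertex $i$ for each arrow $u\colon i\to j$ of $\Theta$, and a basis vector $y_w$ at the vertex $l$ for each arrow $w\colon j\to l$ of $\Theta$. The arrow $wu$ of $Q$ sends $x_u$ to $y_w$, and all other actions of arrows on basis vectors are zero. Put $L=\bigoplus_jL_j$. Interchanging the roles of $Q$ and $Q'$ gives a $B$-module $L'$. We form the iterated one-point extensions
\[
\widetilde A=\begin{pmatrix}A&L\\0&K'\end{pmatrix},\qquad\widetilde B=\begin{pmatrix}B&L'\\0&K\end{pmatrix}.
\]

\begin{proposition}\label{p:roof}
The algebras $\widetilde A$ and $\widetilde B$ are derived equivalent. There are standard adjoint singular equivalences from $\widetilde A$ to $A$ and from $\widetilde A$ to $B$.
\end{proposition}
\begin{proof}
We view $A$-modules as $\widetilde A$-modules. Projective modules remain projective, so $\Hom^*$ between $A$-modules does not change. For $j\in Q'_0$, the projective module $\widetilde Ae_j$ has radical $L_j$. Let $Y_j\subseteq L_j$ be the span of the $y_w$, and put $T_j=\widetilde Ae_j/Y_j$. The modules $Y_j$ and $\rad T_j$ are semisimple. Each arrow $u\colon i\to j$ of $\Theta$ defines a map
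\[
\iota_u\colon S_i\longrightarrow T_j,\qquad 1\longmapsto x_u.
\]
Each arrow $w\colon j\to l$ defines a component $\delta_w\colon T_j\to S_l[1]$ of the connecting morphism $T_j\to Y_j[1]$. The composite $\delta_w\iota_u$ is the class of the subquotient of $L_j$ with basis $x_u,y_w$. This is the class of the arrow $wu$ of $Q$.

Give the arrows $u$ degree $0$ and the arrows $w$ degree $1$. We claim that $u\mapsto\iota_u$ and $w\mapsto\delta_w$ define an isomorphism
\begin{align}\label{e:theta}
k\Theta\xrightarrow{\ \sim\ }\End^*\Bigl(\bigoplus_{i\in Q_0}S_i\oplus\bigoplus_{j\in Q'_0}T_j\Bigr).
\end{align}
For paths from $Q_0$ to $Q_0$, this is the description of the Yoneda algebra of $A$, which holds for every finite quiver. For $i\in Q_0$ we have $\Hom^*(S_i,T_j/\rad T_j)=0$, since no $\widetilde Ae_j$ occurs in the minimal resolution of $S_i$. So the maps $\iota_u$ induce an isomorphism
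\[
\bigoplus_{u\colon i'\to j}\Hom^*(S_i,S_{i'})\xrightarrow{\ \sim\ }\Hom^*(S_i,T_j).
\]
This proves the claim for all paths starting in $Q_0$. Now let $M$ be one of the modules $S_i$ or $T_{j'}$. The space $\Hom(\widetilde Ae_j,M)$ is zero unless $M=T_j$, in which case it is spanned by the canonical projection. In particular, its restriction to $Y_j$ is zero. The long exact sequence for $Y_j\to\widetilde Ae_j\to T_j$ therefore shows that $\Hom^*(T_j,M)$ is the direct sum of the copies $\Hom^*(S_l,M)\delta_w$ of $\Hom^*(S_l,M)$, one for each arrow $w\colon j\to l$, together with $k\cdot\mathrm{id}$ if $M=T_j$. This proves the claim for paths starting in $Q'_0$.

The modules $S_i$ and $T_j$ generate $\cd^b(\widetilde A)$. By \eqref{e:theta} and Lemma \ref{l:formal}, we get $\cd^b(\widetilde A)\cong\per(k\Theta)$. The same construction for $\widetilde B$ gives generators $S'_j$ and $T'_i$ for which the arrows $u$ have degree $1$ and the arrows $w$ have degree $0$. Replacing each $T'_i$ by $T'_i[-1]$ restores the previous grading. Hence $\cd^b(\widetilde B)\cong\per(k\Theta)$ as well. By Rickard's theorem \cite{Rickard}, derived equivalent algebras over a field are related by a two-sided tilting complex. Such a complex and its dual are biperfect. So it defines a standard adjoint singular equivalence from $\widetilde A$ to $\widetilde B$.

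Finally, let $\varepsilon\in\widetilde A$ be the identity of $K'$. The kernel of $\widetilde A\to A$ is the projective bimodule $\widetilde A\varepsilon\otimes_{K'}\varepsilon\widetilde A$. Hence ${}_AA_{\widetilde A}$ and its dual ${}_{\widetilde A}A_A$ are biperfect. The adjoint pair which they define has invertible counit, and the cone of the unit at $X$ is the perfect complex $\widetilde A\varepsilon\otimes_{K'}\varepsilon X[1]$. So this pair is a standard adjoint singular equivalence from $\widetilde A$ to $A$. The same argument applies to $\widetilde B$ and $B$. Standard adjoint singular equivalences can be composed, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:chain}]
Singular equivalences of Morita type with level can be composed by tensoring the bimodules, and the levels add. So (a) implies (b) by Proposition \ref{p:level}, and (a) implies (c) by Proposition \ref{p:roof}. Condition (b) implies (d) by \cite{Wang}, and (c) implies (d) by definition.

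Assume (d). For finite quivers without sinks, Chen \& Yang \cite[Section 6]{ChenYang} proved that $A_Q$ and $A_{Q'}$ are singularly equivalent if and only if the Leavitt path algebras of $Q$ and $Q'$ are graded Morita equivalent. For finite quivers without sinks and sources, Bilich \& Dor-On \cite{BD} proved that this holds if and only if the adjacency matrices are strong shift equivalent. This gives (a).
\end{proof}

\subsection{Proof of Corollary \ref{c:answer}}
Let $Q^{[n]}$ be the quiver whose vertices are the paths of length $n$ in $Q$ and whose arrows are the paths of length $n+1$. Each arrow leads from its initial to its final subpath of length $n$. Then $Q^{[0]}=Q$, and every $Q^{[n]}$ is irreducible. Subdividing each arrow of $Q^{[n]}$ once gives a bipartite quiver, which shows that $Q^{[n]}$ and $Q^{[n+1]}$ are elementarily equivalent. By Proposition \ref{p:level}, any two of the algebras $A_{Q^{[n]}}$ are singularly equivalent of Morita type with level.

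For an irreducible quiver $\Delta$, let $\nu(\Delta)$ be the least cardinality of a section. If there is an adjoint singular equivalence between $A_\Delta$ and $A_{\Delta'}$ in either direction, then $\Delta$ and $\Delta'$ have sections of the same cardinality by Theorem \ref{t:main}. In particular,
\begin{align}\label{e:inequality}
\nu(\Delta')\leq|\Delta_0|.
\end{align}

We claim that $\nu(Q^{[n]})$ tends to infinity. Since $Q$ is irreducible, some vertex has two different first return paths $c$ and $d$. Repeating the closed paths $c^md$ for $m\geq1$ gives infinitely many periodic bi-infinite paths, no two of which differ by a shift. Two periodic paths with a common subpath longer than the product of their periods do differ by a shift. So for any $r$ and all $n\gg0$, the first $r$ of our paths have pairwise no common subpath of length $n$. They define $r$ pairwise disjoint closed paths in $Q^{[n]}$, and hence $\nu(Q^{[n]})\geq r$.

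We can therefore choose $0=n_0<n_1<\cdots$ such that $\nu(Q^{[n_s]})$ exceeds the number of vertices of $Q^{[n_r]}$ whenever $r<s$. By \eqref{e:inequality}, the quivers $Q(r)=Q^{[n_r]}$ have the required properties. \qed

\begin{remark}
Both sides of \eqref{e:inequality} are unchanged if all arrows are reversed. So the same quivers $Q(r)$ work if one uses right modules instead of left modules.
\end{remark}

\section{Related work}\label{s:related}

\subsection{Gorenstein algebras}
Criteria for a bimodule to induce a singular equivalence of Morita type with level were given by Dalezios \cite{Dalezios} and by Chen, Liu \& Wang \cite{CLW}. They involve the perfectness of the dual bimodule. For Gorenstein algebras $A$ and $B$ this is automatic. Indeed, if $X$ is biperfect, then $B\in\thick(DB)$ implies that $\RHom_B(X,B)\in\thick(DX)\subseteq\per(A)$. So no example as in Question \ref{q:HQW} exists between Gorenstein algebras. Corollary \ref{c:answer} shows that, in general, the perfectness of the dual cannot be arranged even by choosing a different singular equivalence.

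\subsection{Eventually homological isomorphisms}
Lemma \ref{l:eventual} is an instance of the link between singular equivalences and the eventually homological isomorphisms of Psaroudakis, Skarts{\ae}terhagen \& Solberg \cite{PSS}, which is studied further in \cite{HQW}. It is the only property of the pair $(F,G)$ used in Subsection \ref{ss:necessity}. Thus condition (iii) of Theorem \ref{t:main} holds as soon as there is a triangle functor $\cd^b(A_{Q'})\to\cd^b(A_Q)$ which is bijective on the extension groups of all large degrees between simple modules. The proof uses that $kQ'$ is prime. We do not obtain a classification for quivers which are not strongly connected.

\subsection{Symbolic dynamics}
By Williams' theorem \cite{Williams}, the conditions of Theorem \ref{t:chain} say that the edge shifts of $Q$ and $Q'$ are conjugate. It is not known whether this is decidable, see the discussion in \cite{BD}. By contrast, condition (iii) of Theorem \ref{t:main} is decidable. There are finitely many sections and finitely many isomorphisms of quivers to try, and lengths only have to be compared on the finitely many cycles without repeated vertices.

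\end{document}
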